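\documentclass[12pt,a4paper]{amsart}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\qfor}{\quad\text{for }}

\begin{document}

\title{Short proofs for the bungee set in quasiregular dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point belongs to the bungee set of a map if its orbit is unbounded but does not tend to infinity. Nicks and Sixsmith proved that, for a quasiregular map of transcendental type, this set contains infinitely many points of the Julia set, and that it can be non-empty even for a quasiconformal map of the plane. We give simpler proofs of these theorems, and of their results on the boundary of the bungee set. Our existence proof needs neither capacity estimates nor the pits effect, and our quasiconformal example is given by a one-line formula.
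\end{abstract}

\maketitle

\section{Introduction}
Suppose that $d\geq 2$ and that $f:\R^d\to\R^d$ is continuous. Each point of $\R^d$ lies in exactly one of the following sets, according to the behaviour of its orbit $(f^n(x))_{n\geq0}$:
\begin{itemize}
\item the \emph{escaping set} $I(f)$, if the orbit tends to infinity;
\item the \emph{bounded orbit set} $BO(f)$, if the orbit is bounded;
\item the \emph{bungee set} $BU(f)$, if it does neither.
\end{itemize}
For a transcendental entire function the bungee set was investigated by Osborne and Sixsmith \cite{OS}, who showed that its boundary is the Julia set.

We are concerned with quasiregular maps; see \cite{RickmanBook, Vuorinen} for background on these and on conformal capacity. A quasiregular map $f:\R^d\to\R^d$ is of \emph{transcendental type} if it has no limit, finite or infinite, at infinity. Its \emph{Julia set} $J(f)$, introduced in \cite{BergweilerFJ, BN}, consists of the points $x$ such that
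\[
\capa\Big(\R^d\setminus\bigcup_{n\geq1}f^n(U)\Big)=0
\]
whenever $U$ is a neighbourhood of $x$. This set is closed, satisfies $f^{-1}(J(f))=J(f)$, and is infinite \cite[Theorem 1.1]{BN}.

The study of $BU(f)$ in this setting was begun by Nicks and Sixsmith \cite{NS}. The four theorems below are theirs, with their numbering, and our purpose is to prove them more simply. The first concerns existence.

\begin{theorem}\label{t:exist}
If $f:\R^d\to\R^d$ is quasiregular and of transcendental type, then infinitely many points of $J(f)$ lie in $BU(f)$.
\end{theorem}

The next two describe how far the relation $J(f)=\partial BU(f)$ survives.

\begin{theorem}\label{t:boundary}
If $f:\R^d\to\R^d$ is quasiregular and of transcendental type, and $\capa J(f)>0$, then $BU(f)\cap J(f)$ is infinite and
\[
J(f)\subset\partial BU(f)\cap\partial I(f)\cap\partial BO(f).
\]
\end{theorem}

\begin{theorem}\label{t:strict}
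Some quasiregular map $h:\R^2\to\R^2$ of transcendental type satisfies $\capa J(h)>0$ and $\partial BU(h)\neq J(h)$.
\end{theorem}

Theorem~\ref{t:strict} is deduced from an example which has no analytic counterpart.

\begin{theorem}\label{t:qc}
Some quasiconformal map $f:\R^2\to\R^2$ has a non-empty bungee set.
\end{theorem}

In \cite{NS}, Theorem~\ref{t:exist} is proved by separate arguments for $\capa J(f)>0$ and for $\capa J(f)=0$. The second case rests on the theorem of Bergweiler and Nicks that $f$ then has the so-called pits effect \cite[Corollary 1.1]{BN}, whose proof requires Hausdorff measure estimates for backward orbits. It also uses strengthened forms of covering lemmas for maps with the pits effect from \cite{Nicks}. None of this is needed here. We show directly, for every $f$, that the forward images of one ball cover $\R^d$. Baire's theorem, applied in a minimal backward invariant subset of $J(f)$, then produces bungee points. The only properties of $J(f)$ that enter are the three listed after its definition. The same use of Baire's theorem gives Theorem~\ref{t:boundary}, although there our argument remains close to that of \cite{NS}.

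The example in \cite{NS} for Theorem~\ref{t:qc} is built by pushing points along an infinite cusp, coiling the cusp into a snake made of infinitely many pieces, checking that these do not overlap, and applying an extension theorem. We replace all of this by the map
\begin{equation}\label{e:F}
F(z):=z+\tfrac{i}{2}\,z\max\{1-|z|,0\},
\end{equation}
viewed in a coordinate in which the point $1$ is at infinity. The bungee set is then an open half-plane with one point removed.

\begin{remark}
Several of the ideas we use are borrowed. Chains of shells, each covered by the image of the previous one, were obtained from Miniowitz's theorem by Bergweiler, Drasin and Fletcher \cite[Proposition 5.1]{BDF}; see also \cite[Proposition 3.3]{NSpunctured}. Rippon and Stallard \cite{RS} combined such coverings with Harnack's inequality to construct oscillating orbits of entire functions. The conclusion of Lemma~\ref{l:ball} below could be assembled from \cite[Theorem 1.8]{BN} and \cite[Lemma 3.4]{Nicks} by treating maps with and without the pits effect separately; our contribution is a short direct proof. The Baire argument is modelled on the classical proof that a generic point of a Julia set has a dense orbit; see, for example, \cite{Milnor}. Finally, orbits that spiral towards a circle of fixed points are familiar from the theory of flows \cite[Chapter 1]{PdM}.
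\end{remark}

\subsection*{Notation}
For $t>0$ we write
\[
B(t):=\{x\in\R^d:|x|<t\}\quad\text{and}\quad A_t:=\{x\in\R^d:t/2<|x|<2t\}.
\]
The maximum and minimum of $|g|$ on the sphere $\partial B(t)$ are $M(t,g)$ and $m(t,g)$, and we abbreviate $M(t,f)$ and $m(t,f)$ to $M(t)$ and $m(t)$. The iterate $f^0$ is the identity, and $f^{-n}(E)$ is the full preimage of $E$ under $f^n$.

\section{Proof of Theorem~\ref{t:exist} and Theorem~\ref{t:boundary}}
Throughout this section $f:\R^d\to\R^d$ is $K$-quasiregular and of transcendental type. In particular $f$ is open and discrete, and so $M(t)$ is increasing. We use four standard results, none of which involves iteration.

\begin{enumerate}
\item[(a)] \emph{Picard's theorem} \cite[Theorem 1.2]{Rickman80}. All but finitely many points of $\R^d$ have infinitely many preimages under $f$. Since $f$ is discrete, the preimages of each such point form an unbounded set.
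\item[(b)] \emph{Montel's theorem} \cite[Theorem 5]{Miniowitz}. There is an integer $q=q(d,K)$ with the following property. If $\varepsilon>0$, and each member of a family of $K$-quasiregular maps on a domain omits $q+1$ points of $\R^d\cup\{\infty\}$ whose mutual chordal distances are at least $\varepsilon$, then the family is normal. The omitted points may depend on the map.
\item[(c)] \emph{Harnack's inequality} \cite[Chapters 6 and 14]{HKM}. There is $\theta=\theta(d,K)$ such that, if $g$ is $K$-quasiregular and $|g|>1$ on a ball, then $\sup\log|g|\leq\theta\inf\log|g|$ on the concentric ball of half the radius.
\item[(d)] \emph{Growth} \cite[Lemmas 3.3 and 3.4]{BergweilerFix}. As $t\to\infty$, both $M(3t/2)/M(t)$ and $\log M(t)/\log t$ tend to infinity.
\end{enumerate}

We first combine (b) and (c) into an estimate of Schottky type. Such estimates are well known, but the proof is brief.

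\begin{lemma}\label{l:schottky}
For each $L>1$ there is $C=C(d,K,L)$ with the following property. If $g:A_1\to\R^d$ is $K$-quasiregular, and omits $q$ points of $B(L)$ whose mutual distances are at least $1/L$, then
\[
M(3/2,g)\leq\big(2+m(1,g)\big)^C.
\]
\end{lemma}

\begin{proof}
These maps also omit $\infty$, so by (b) they are locally equicontinuous in the chordal metric. Hence there is $\eta\in(0,1/2)$, independent of $g$, such that on each ball of radius $\eta$ with centre in $\Sigma:=\{1\leq|x|\leq3/2\}$, either $|g|<3$ throughout or $|g|>2$ throughout. Put $u:=\log(2+|g|)$. In the first case $\log2\leq u\leq\log5$. In the second $\log|g|\leq u\leq2\log|g|$, and (c) applies. So in both cases $\sup u/\inf u$ is bounded, independently of $g$, on the concentric ball of radius $\eta/2$. A fixed finite collection of these smaller balls covers the connected set $\Sigma$, and therefore $\max_\Sigma u\leq C\min_\Sigma u$.
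\end{proof}

The next lemma is the main step. The idea is to form a chain of shells, placing each one below the minimum modulus on the previous one whenever there is room to do so.

\begin{lemma}\label{l:ball}
For all sufficiently large $R$ we have $\bigcup_{n\geq0}f^n(B(R))=\R^d$.
\end{lemma}

\begin{proof}
It is enough to find one such $R$. Let $L:=8^q$, and let $C$ be given by Lemma~\ref{l:schottky}. By (d), there is $t_0>0$ such that
\[
|f(0)|<2Lt\leq M(t)\quad\text{and}\quad M(3t/2)>3^CM(t),\qfor t\geq t_0.
\]
Given $t\geq t_0$, put $\rho:=\max\{m(t),2Lt\}$ and $g(x):=f(tx)/\rho$. Since $m(t)\leq\rho\leq M(t)$, we have $m(1,g)\leq1$ and $M(3/2,g)>3^C$. The $q$ shells $A_{8^{-j}}$, $1\leq j\leq q$, lie in $B(L)$ at mutual distances at least $1/L$. By Lemma~\ref{l:schottky}, $g$ cannot omit a point from each of them. Thus $f(A_t)\supset A_{t'}$ for some $t'=8^{-j}\rho$, and $2t\leq t'<\rho$. Starting from $t_0$ and repeating, we obtain $t_n\to\infty$ with
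\begin{equation}\label{e:chain}
f(A_{t_n})\supset A_{t_{n+1}}\quad\text{and}\quad t_{n+1}<\max\{m(t_n),2Lt_n\},\qfor n\geq0.
\end{equation}

The set $W:=\bigcup_{n\geq0}f^n(B(2t_0))$ satisfies $f(W)\subset W$ and contains every $A_{t_n}$. If $\R^d\setminus W$ is finite, then we take $R\geq2t_0$ so large that $B(R)$ contains it, and we are done.

Otherwise, fix $q$ points outside $W$. These are omitted on $A_1$ by all the maps $x\mapsto f(t_nx)$. So Lemma~\ref{l:schottky}, with a new value of $L$, gives $C'$ independent of $n$ such that
\[
M(t_n)\leq M(3t_n/2)\leq\big(2+m(t_n)\big)^{C'}.
\]
By (d), there is $N$ such that $m(t_n)>2Lt_n$ for $n\geq N$. For these $n$ we have $|f(0)|<m(t_n)$ and, by \eqref{e:chain}, $t_{n+1}<m(t_n)$. As $f$ is open, the boundary of $f(B(t_n))$ lies in $f(\partial B(t_n))$, and so it misses the ball $B(m(t_n))$, which contains $f(0)$. Hence
\[
f(B(t_n))\supset B(m(t_n))\supset B(t_{n+1}),\qfor n\geq N,
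\]
and we can take $R=t_N$.
\end{proof}

In both theorems the bungee points come from the following observation. For integers $j\geq1$, set $V_j:=\{x\in\R^d:|x|>j\}$.

\begin{lemma}\label{l:baire}
Suppose that $Y\subset\R^d$ is closed and that $V_0$ is a bounded open set. If $Y\cap\bigcup_{n\geq k}f^{-n}(V_j)$ is dense in $Y$ for all $j,k\geq0$, then $Y\cap BU(f)$ is dense in $Y$.
\end{lemma}

\begin{proof}
These countably many sets are open in $Y$, so their intersection is dense in $Y$ by Baire's theorem. The orbit of a point in the intersection is unbounded and visits $V_0$ infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
Take $R$ as in Lemma~\ref{l:ball}, and so large that, by (a), each $y$ with $|y|\geq R$ has an unbounded set of preimages. Consider the compact set
\[
S:=\{x\in\R^d:R\leq|x|\leq M(R)\}.
\]
Any $y$ with $|y|\geq R$ lies on an orbit that starts in $B(R)$, and the first point of that orbit outside $B(R)$ is in $S$. We can apply this to a $k$th preimage of $y$ of modulus at least $R$, and so
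\begin{equation}\label{e:return}
P_k(y):=\bigcup_{n\geq k}f^{-n}(y)\ \text{ meets }S,\qfor |y|\geq R,\ k\geq0.
\end{equation}

Call a closed set $Y\subset J(f)$ \emph{admissible} if $f^{-1}(Y)\subset Y$ and $Y\cap S\neq\emptyset$. The Julia set is infinite, hence unbounded by (a), and hence admissible by \eqref{e:return}. Since $S$ is compact, the intersection of a chain of admissible sets is admissible. By Zorn's lemma there is a minimal admissible set $Y$.

Suppose that $y\in Y$, $|y|\geq R$ and $k\geq0$. The set $P_k(y)\subset Y$ contains its own preimage, and so does its closure, because $f$ is open. By \eqref{e:return} this closure is admissible. It follows from minimality that $P_k(y)$ is dense in $Y$.

Let $V_0$ be a ball containing $S$. As $Y$ contains a point of $S$ together with all its preimages, every $V_j$, $j\geq0$, contains a point $y\in Y$ with $|y|\geq R$. So Lemma~\ref{l:baire} applies, and there is a point of $BU(f)$ in $Y\subset J(f)$. Its orbit is an infinite subset of $BU(f)\cap J(f)$.
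\end{proof}

\begin{remark}
The proof shows that $BU(f)$ meets every infinite closed set $X$ with $f^{-1}(X)\subset X$. In particular, taking $X=\R^d$, we see that $BU(f)$ is infinite without using anything about the Julia set.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:boundary}]
Choose a ball $V_0$ that contains a compact subset of $J(f)$ of positive capacity. As observed in \cite{NS}, each $V_j$, $j\geq1$, also contains such a subset. Indeed, by (a), $f(J(f)\cap V_j)$ contains all but finitely many points of $J(f)$, while zero capacity is preserved by countable unions and by quasiregular maps (see \cite[Chapter 2]{HKM} and \cite[Theorem 10.15]{Vuorinen}).

Suppose that $U$ is an open set meeting $J(f)$, and that $j,k\geq0$. Then $f^k(U)$ is also an open set meeting $J(f)$. By the definition of the Julia set, there are $n>k$ and $x\in U$ with $f^n(x)\in J(f)\cap V_j$, and then $x\in J(f)$. Thus Lemma~\ref{l:baire} applies with $Y=J(f)$, and $BU(f)\cap J(f)$ is dense in $J(f)$. In particular it is infinite.

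The inclusion $J(f)\subset\partial I(f)\cap\partial BO(f)$ holds for every quasiregular map of transcendental type \cite[Theorem 1.3]{BN}. So each point of $J(f)$ is in the closures of the disjoint sets $BU(f)$ and $I(f)$, and hence is in $\partial BU(f)$.
\end{proof}

\section{Examples}
In this section $\R^2$ is the complex plane, $\D$ is the open unit disc and $\HH$ is the open upper half-plane. We begin with Theorem~\ref{t:qc}, since the example for Theorem~\ref{t:strict} is made from it.

\begin{proof}[Proof of Theorem~\ref{t:qc}]
Let $F$ be given by \eqref{e:F}. The map $z\mapsto z\max\{1-|z|,0\}$ is $1$-Lipschitz, since it is continuous, vanishes outside $\D$, and in $\D$ has radial and tangential stretch factors $1-2|z|$ and $1-|z|$. So $F$ differs from the identity by a $\frac12$-Lipschitz map. It is therefore a sense-preserving bi-Lipschitz homeomorphism of $\C$, and in particular is quasiconformal. It fixes $0$ and every point outside $\D$, and so maps $\D\setminus\{0\}$ onto itself.

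Let $(z_n)$ be an orbit of $F$ in $\D\setminus\{0\}$, and put $\varepsilon_n:=(1-|z_n|)/2$. Then
\[
z_{n+1}=z_n(1+i\varepsilon_n).
\]
The moduli $|z_n|$ increase to a positive limit, so $|1+i\varepsilon_n|\to1$. Hence $\varepsilon_n\to0$; that is, $|z_n|\to1$. On the other hand $|z_{n+1}|-|z_n|\leq\varepsilon_n^2/2$, which gives
\[
\varepsilon_{n+1}\geq\varepsilon_n(1-\varepsilon_n/4).
\]
It follows that $\prod(1-\varepsilon_n/4)=0$, and so $\sum\varepsilon_n=\infty$. The argument of $z_n$ therefore increases to infinity, by steps $\arctan\varepsilon_n$ which tend to zero. Thus every point of $\partial\D$ is a limit point of $(z_n)$.

Now extend $F$ to the sphere by $F(\infty):=\infty$, and set
\[
f:=\phi\circ F\circ\phi^{-1},\quad\text{where}\quad\phi(z):=i\,\frac{1+z}{1-z}.
\]
Since $F(1)=1$ and $\phi(1)=\infty$, this is a quasiconformal map of $\C$. It fixes $i$ and every point outside $\HH=\phi(\D)$, and each of its orbits in $\HH\setminus\{i\}$ accumulates both at $\phi(-1)=0$ and at $\phi(1)=\infty$. Hence $BU(f)=\HH\setminus\{i\}$.
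\end{proof}

\begin{remark}
The same example works in $\R^d$ for every $d\geq2$. In \eqref{e:F}, replace multiplication by $i$ with the linear map $x\mapsto(-x_2,x_1,0,\ldots,0)$, and conjugate by a M\"obius map that sends $(1,0,\ldots,0)$ to infinity. Before conjugation, the orbits in the $(x_1,x_2)$-plane are the ones just described.
\end{remark}

For Theorem~\ref{t:strict} we proceed as in \cite{NS}, where a device from \cite[Section 6]{BFLM} is used to add a transcendental term in the lower half-plane.

\begin{proof}[Proof of Theorem~\ref{t:strict}]
Let $\chi(y):=\min\{1,\max\{-y,0\}\}$, and define
\[
g(z):=z+\tfrac1{10}\,\chi(\Ima z)\,e^{iz}.
\]
This map is locally Lipschitz, is the identity for $\Ima z\geq0$, and is analytic for $\Ima z<-1$. In the remaining strip $|e^{iz}|\leq e$, so the derivative of $g(z)-z$ has norm at most $2e/10<1$. Hence $g$ is quasiregular. With $f$ as in the previous proof, the map $h:=g\circ f$ is also quasiregular, and it equals $f$ on $\HH$ and $g$ elsewhere.

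The transcendental entire function $z+e^{iz}/10$ is bounded on some sequence tending to infinity. As $e^{iz}$ is bounded for $\Ima z\geq-1$, this sequence eventually lies in $\{\Ima z<-1\}$, where the function agrees with $h$. Since $h$ is the identity on $\R$, it has no limit at infinity, and so is of transcendental type. Every such map of the plane has a Julia set of positive capacity \cite[Theorem 1.11]{BN}.

Finally, $h(\HH)=\HH$ and $\C\setminus\HH$ has positive capacity, so $J(h)$ does not meet $\HH$. But $BU(h)\cap\HH=\HH\setminus\{i\}$, and therefore $i\in\partial BU(h)\setminus J(h)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BergweilerFix}
W. Bergweiler, Fixed points of composite entire and quasiregular maps, \emph{Ann. Acad. Sci. Fenn. Math.} 31 (2006), 523--540.

\bibitem{BergweilerFJ}
W. Bergweiler, Fatou--Julia theory for non-uniformly quasiregular maps, \emph{Ergodic Theory Dynam. Systems} 33 (2013), 1--23.

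\bibitem{BDF}
W. Bergweiler, D. Drasin and A. Fletcher, The fast escaping set for quasiregular mappings, \emph{Anal. Math. Phys.} 4 (2014), 83--98.

\bibitem{BFLM}
W. Bergweiler, A. Fletcher, J. K. Langley and J. Meyer, The escaping set of a quasiregular mapping, \emph{Proc. Amer. Math. Soc.} 137 (2009), 641--651.

\bibitem{BN}
W. Bergweiler and D. A. Nicks, Foundations for an iteration theory of entire quasiregular maps, \emph{Israel J. Math.} 201 (2014), 147--184.

\bibitem{HKM}
J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem{Milnor}
J. Milnor, \emph{Dynamics in one complex variable: introductory lectures}, arXiv:math/9201272.

\bibitem{Miniowitz}
R. Miniowitz, Normal families of quasimeromorphic mappings, \emph{Proc. Amer. Math. Soc.} 84 (1982), 35--43.

\bibitem{Nicks}
D. A. Nicks, Slow escaping points of quasiregular mappings, \emph{Math. Z.} 284 (2016), 1053--1071.

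\bibitem{NS}
D. A. Nicks and D. J. Sixsmith, The bungee set in quasiregular dynamics, arXiv:1803.01716.

\bibitem{NSpunctured}
D. A. Nicks and D. J. Sixsmith, The dynamics of quasiregular maps of punctured space, arXiv:1607.06649.

\bibitem{OS}
J. W. Osborne and D. J. Sixsmith, On the set where the iterates of an entire function are neither escaping nor bounded, \emph{Ann. Acad. Sci. Fenn. Math.} 41 (2016), 561--578.

\bibitem{PdM}
J. Palis and W. de Melo, \emph{Geometric theory of dynamical systems: an introduction}, Springer, 1982.

\bibitem{Rickman80}
S. Rickman, On the number of omitted values of entire quasiregular mappings, \emph{J. Analyse Math.} 37 (1980), 100--117.

\bibitem{RickmanBook}
S. Rickman, \emph{Quasiregular mappings}, Springer, 1993.

\bibitem{RS}
P. J. Rippon and G. M. Stallard, Annular itineraries for entire functions, \emph{Trans. Amer. Math. Soc.} 367 (2015), 377--399.

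\bibitem{Vuorinen}
M. Vuorinen, \emph{Conformal geometry and quasiregular mappings}, Lecture Notes in Mathematics 1319, Springer, 1988.

\end{thebibliography}

\end{document}
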